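\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[margin=0.96in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\unit}{1\!\!1}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\starbreak}{\vspace{0.1in}\begin{center}$\ast$\end{center}\vspace{0.1in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

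\begin{document}

\title[Commutators, Weak-Type Bounds and Sparse BMO Functions]{Commutators, Weak-Type Bounds and Sparse BMO Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sharp weighted weak-type bounds for commutators of Calder\'on-Zygmund operators with BMO functions. The optimal power of $[w]_{A_p}$ in the $L^p(w)\rightarrow L^{p,\infty}(w)$ norm of $[b,T]$ is $\max(2,p')$, which settles the open range $1<p<2$. At the endpoint, the constant $[w]_{A_1}^2\log(e+[w]_{A_1})$ in the weak $L\log L$ inequality is optimal. We treat commutators of all orders and all non-degenerate kernels in $\bR^n$. For each kernel a single symbol, a difference of two sparse BMO functions, is extremal in all of these estimates.
\end{abstract}
\maketitle

In 1976, Coifman, Rochberg and Weiss showed \cite{CRW} that the commutator $[b,T]f=b\,Tf-T(bf)$ of a singular integral $T$ with a function $b\in BMO$ is bounded on $L^p(\bR^n)$, $1<p<\infty$. The sharp weighted form of their theorem is due to Chung, Pereyra and P\'erez \cite{CPP}:
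	$$
	\|[b,T]:L^p(w)\rightarrow L^p(w)\|\lesssim \|b\|_{BMO}[w]_{A_p}^{2\max\left(1,\frac{1}{p-1}\right)}.
	$$
Two questions about the corresponding weak-type inequalities have remained unanswered.

The first asks for the least $\alpha$ such that
	\begin{equation}
	\label{E:question}
	\|[b,T]:L^p(w)\rightarrow L^{p,\infty}(w)\|\lesssim \|b\|_{BMO}[w]_{A_p}^{\alpha}.
	\end{equation}
Work of P\'erez and Rivera-R\'ios, reviewed in the introduction of \cite{MRS}, gives $\alpha=2$ for $p\geq 2$ and leaves a gap for $1<p<2$. Recently Mair, Ram\'irez and Stockdale \cite{MRS} proved that for the logarithmic symbol the sharp exponent is $\max\big(2,\frac1p+\frac{1}{p-1}\big)$. They left open the case of general BMO symbols.

The second question concerns $p=1$. Here P\'erez \cite{Perez} found that the weak $(1,1)$ inequality fails, and that an $L\log L$ inequality takes its place. Its dependence on an $A_1$ weight was estimated in \cite{Ortiz} and \cite{PRR}, and the best bound is that of Lerner, Ombrosi and Rivera-R\'ios \cite{LORR}: if $\|b\|_{BMO}=1$, then
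	\begin{equation}
	\label{E:LORR}
	w\big(\{|[b,T]f|>t\}\big)\lesssim [w]_{A_1}^2\log(e+[w]_{A_1})\int_{\bR^n}\frac{|f|}{t}\log\Big(e+\frac{|f|}{t}\Big)\,dw.
	\end{equation}
For $T$ itself, the weak $(1,1)$ bound is $[w]_{A_1}\log(e+[w]_{A_1})$ \cite{LOP}. Following \cite{NRVV}, this was shown to be sharp for the Hilbert transform by Lerner, Nazarov and Ombrosi \cite{LNO}, and for Haar multipliers, through an explicit example, by Os\k{e}kowski \cite{Osekowski}. As far as we know, the sharpness of \eqref{E:LORR} has not been decided.

We answer both questions, for the commutators $T_b^m$ of every order $m$. The operator $T$ may be any Calder\'on-Zygmund operator whose kernel is bounded below on a cone -- the Hilbert transform, a single Riesz transform, or the Beurling transform, for instance. In Theorem \ref{T:Ap} we show that
	$$
	\|T_b^m:L^p(w)\rightarrow L^{p,\infty}(w)\|\lesssim \|b\|_{BMO}^m[w]_{A_p}^{1+m\max\left(1,\frac{1}{p-1}\right)}
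	$$
is sharp. So the answer to \eqref{E:question} is
	$$
	\alpha=\max(2,p'),
	$$
and for every $1<p<2$ this is strictly larger than the exponent of the logarithmic symbol. In Theorem \ref{T:A1} we show that the sharp endpoint constant is
	$$
	[w]_{A_1}^{m+1}\log(e+[w]_{A_1}).
	$$
The case $m=1$ says that \eqref{E:LORR} cannot be improved. The case $m=0$ extends the theorem of \cite{LNO} to all such kernels in all dimensions. In both theorems the new part is the lower bound. The endpoint upper bound is known, and the one for $p>1$ follows from known sparse estimates, as we explain in Appendix \ref{A:upper}.

Our symbol comes from the paper of Fragkiadaki and Holmes Fay \cite{FH}. They attach to a sparse collection $\cS$ the ``sparse BMO function''
	$$
	b_\cS=\sum_{Q\in\cS}\unit_Q,
	$$
and, by using it as the symbol of a paraproduct, recover the positive sparse operator of $\cS$ from cancellative operators. (Sums of this kind appear earlier in the work of Garnett and Jones \cite{GJ}.) We use such functions in the same spirit, as symbols that make a commutator as large as the positive operators which dominate it. Specifically, we take
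	$$
	b=b_\cS-b_\cF,
	$$
where $\cS$ is a self-similar tree of cubes, and $\cF$ consists of chains of concentric cubes, one chain in a gap of each cube of the tree.

The extremal weight is made of the same two functions. It has the familiar factored form $w=uv^{1-p}$, where the $A_1$ weights $u$ and $v$ are essentially exponentials of $b_\cS$ and $b_\cF$. In general one can only expect $[w]_{A_p}\leq[u]_{A_1}[v]_{A_1}^{p-1}$. However, because the chains lie in the gaps of the tree, the two factors never interact, and we obtain
	$$
	[w]_{A_p}\lesssim [u]_{A_1}+[v]_{A_1}^{p-1}.
	$$
This allows $w$ to concentrate along the tree and its conjugate weight to concentrate along the chains, each for as many generations as $[w]_{A_p}$ permits. The commutator gains from both at once. The use of self-similar weights carried by small, separated children goes back to Reguera and Thiele \cite{RT}; see also \cite{CS, LNO}. In our version the children are shrunk by a small constant factor, after which the size of the kernel alone controls every error term.

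Section \ref{S:SparseBMO} develops the properties of sparse BMO functions and of their exponentials that we need. Section \ref{S:Comm} states the main results and proves the lower bounds. The appendices contain the upper bounds, including one in the two-weight setting of Bloom.


\section{Setup and Notations}

\subsection{Cubes and BMO} For $x\in\bR^n$ we write $|x|:=\max_i|x_i|$. Cubes are half-open, with sides parallel to the axes. The side length of $Q$ is $\ell(Q)$, and $aQ$ is the concentric cube of side length $a\ell(Q)$. Note that
	\begin{equation}
	\label{E:triple}
	P\cap Q\neq\emptyset \text{ and } \ell(P)\leq\ell(Q) \quad\Longrightarrow\quad P\subset 3Q.
	\end{equation}
We write $\La f\Ra_Q:=\frac{1}{|Q|}\int_Qf\,dx$ and
	$$
	\|b\|_{BMO}:=\sup_Q\La|b-\La b\Ra_Q|\Ra_Q,\qquad Mf:=\sup_Q\La|f|\Ra_Q\unit_Q,
	$$
with suprema over all cubes. A collection $\cS$ of cubes is \textit{$\eta$-sparse} if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\cS$, with $|E_Q|\geq\eta|Q|$. Its sparse operator is $\cA_\cS f:=\sum_{Q\in\cS}\La f\Ra_Q\unit_Q$.

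The constants implied by $\lesssim$ and $\simeq$ may depend on $n$, $p$, $m$ and the operator $T$. They never depend on the weights, or on the parameters $A$, $L$, $N$, $D$ introduced below.

\subsection{$A_p$ Weights} Let $w$ be a weight, that is, a locally integrable and a.e.\ positive function. For $1<p<\infty$ its conjugate weight is $w':=w^{1-p'}$. We use the characteristics
	$$
	[w]_{A_p}:=\sup_Q\La w\Ra_Q\La w'\Ra_Q^{p-1},\qquad
	[w]_{A_1}:=\sup_Q\frac{\La w\Ra_Q}{\inf_Qw},\qquad
	[w]_{A_\infty}:=\sup_Q\frac{1}{w(Q)}\int_QM(w\unit_Q)\,dx,
	$$
where $\inf$ is the essential infimum. It is known (see \cite{HP}) that
	\begin{equation}
	\label{E:Ainfty}
	[w]_{A_\infty}\lesssim[w]_{A_p}\ \ (1\leq p<\infty),\qquad [w']_{A_\infty}\lesssim[w]_{A_p}^{\frac{1}{p-1}}\ \ (1<p<\infty).
	\end{equation}
As usual, $\|f\|_{L^{p,\infty}(w)}:=\sup_{t>0}t\,w(\{|f|>t\})^{1/p}$. We will estimate $A_\infty$ characteristics by means of the following standard fact.

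\begin{lemma}
\label{L:log}
If $H\geq1$ and $w\leq H\La w\Ra_R$ a.e.\ on every cube $R$, then $[w]_{A_\infty}\leq1+3^n\log H$.
\end{lemma}

\begin{proof}
We have $M(w\unit_R)\leq H\La w\Ra_R$. By the weak $(1,1)$ inequality for $M$,
	\[
	\int_RM(w\unit_R)\,dx\leq w(R)+\int_{\La w\Ra_R}^{H\La w\Ra_R}\frac{3^nw(R)}{t}\,dt=(1+3^n\log H)\,w(R).\qedhere
	\]
\end{proof}

\subsection{Calder\'on-Zygmund Operators and Commutators} A Calder\'on-Zygmund operator is a bounded linear operator $T$ on $L^2(\bR^n)$ such that $Tf(x)=\int K(x,y)f(y)\,dy$ for compactly supported $f$ and a.e.\ $x$ outside the support of $f$. The kernel satisfies
	\begin{equation}
	\label{E:size}
	|K(x,y)|\leq\frac{C_K}{|x-y|^n},
	\end{equation}
and, for some $\delta>0$ and all $|x-x'|\leq\frac12|x-y|$,
	$$
	|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\leq C_K\frac{|x-x'|^\delta}{|x-y|^{n+\delta}}.
	$$
We call $T$ \textit{non-degenerate} if, after multiplying it by a unimodular constant, there are $c_0>0$ and a non-empty open cone $\Gamma\subset\bR^n\setminus\{0\}$ such that
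	\begin{equation}
	\label{E:cone}
	\Real K(x,y)\geq\frac{c_0}{|x-y|^n},\text{ whenever }x-y\in\Gamma.
	\end{equation}
This holds for every convolution kernel which is homogeneous of degree $-n$, continuous away from the origin, and not identically zero. Our lower bounds use only \eqref{E:size} and \eqref{E:cone}.

The commutators are $T_b^0:=T$ and $T_b^m:=[b,T_b^{m-1}]$. They act on bounded, compactly supported $f$, and their norms are computed on such functions. For a.e.\ $x$ outside the support of $f$,
	\begin{equation}
	\label{E:kernel}
	T_b^mf(x)=\int K(x,y)\big(b(x)-b(y)\big)^mf(y)\,dy.
	\end{equation}
Let $\Phi_m(s):=s\log^m(e+s)$, and let $\cC_m(b,w)$ be the least constant $C$ such that
	$$
	w\big(\{|T_b^mf|>t\}\big)\leq C\int_{\bR^n}\Phi_m\Big(\frac{\|b\|^m_{BMO}|f|}{t}\Big)\,dw
	$$
for all such $f$ and all $t>0$. For every $b\in BMO$ and $w\in A_1$,
	\begin{equation}
	\label{E:A1upper}
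	\cC_m(b,w)\lesssim[w]_{A_1}[w]_{A_\infty}^m\log(e+[w]_{A_\infty}).
	\end{equation}
This is proved in \cite{HP} for $m=0$, in \cite{LORR} for $m=1$, and in \cite{IFRR} for general $m$.


\section{Sparse BMO Functions and Their Exponentials}
\label{S:SparseBMO}

\subsection{Separated Families} The functions $b_\cS$ of \cite{FH} belong to dyadic BMO. They need not belong to BMO, since many cubes of $\cS$ may share a face. We therefore ask for some room between generations.

We say $\cS=\bigcup_{j\geq1}\cS_j$ is a \textit{separated family}, with generations $\cS_j$, if for every $j\geq1$:
	\begin{itemize}
	\item The cubes $3Q$, $Q\in\cS_j$, are pairwise disjoint;
	\item For every $P\in\cS_{j+1}$ there is $Q\in\cS_j$ with $3P\subset Q$.
	\end{itemize}
It \textit{has $J$ generations} if $\cS_j=\emptyset$ for $j>J$. Let $\Omega_j$ be the union of the cubes in $\cS_j$. These sets decrease, so
	$$
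	b_\cS:=\sum_{Q\in\cS}\unit_Q=\sum_{j\geq1}\unit_{\Omega_j}\quad\text{and}\quad\{b_\cS\geq j\}=\Omega_j,\:\:\forall j\geq1.
	$$
Given $0<r\leq3^{-n}$, we say $\cS$ has \textit{ratio $r$} if
	$$
	|Q\cap\Omega_{j+1}|\leq r|Q|,\:\:\forall Q\in\cS_j,\ j\geq1.
	$$
Every separated family has ratio $3^{-n}$, and in particular is $\frac23$-sparse.

For any cube $R$, let $d_\cS(R)$ be the number of cubes of $\cS$ which contain $R$. These cubes form a chain, with one cube in each of the generations $1,\ldots,d_\cS(R)$. The chain is finite, because side lengths drop by a factor of at least $3$ at each step.

\begin{lemma}
\label{L:BMO}
Let $\cS$ be a separated family with ratio $r$, let $R$ be a cube, and $d:=d_\cS(R)$. Then $b_\cS\geq d$ on $R$, and
	\begin{equation}
	\label{E:decay}
	|R\cap\{b_\cS\geq j\}|\leq3^nr^{j-d-2}|R|,\:\:\forall j\geq d.
	\end{equation}
Moreover, $\|b_\cS\|_{BMO}\leq2+3^{n+1}$.
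\end{lemma}

\begin{proof}
The first claim is clear, and so is \eqref{E:decay} for $j=d$ and $j=d+1$. Suppose $P\in\cS_{d+2}$ meets $R$. If $\ell(P)\geq\ell(R)$, then $R\subset3P$ by \eqref{E:triple}, so $R$ lies in a cube of $\cS_{d+1}$, contrary to the definition of $d$. Thus $\ell(P)<\ell(R)$, and $P\subset3R$. These cubes $P$ are disjoint, and $|P\cap\Omega_j|\leq r^{j-d-2}|P|$ for $j\geq d+2$. Summing over $P$ gives \eqref{E:decay}.

Now take $r=3^{-n}$:
	$$
	\La|b_\cS-d|\Ra_R=\sum_{j>d}\frac{|R\cap\{b_\cS\geq j\}|}{|R|}\leq1+3^n\sum_{i\geq0}3^{-ni}\leq1+\frac{3^{n+1}}{2}.
	$$
The mean oscillation of $b_\cS$ over $R$ is at most twice this quantity.
\end{proof}

\subsection{Weights Associated with Separated Families} Let $\cS$ be a separated family with ratio $r$ and $J\geq1$ generations, and let $H\geq J$. We exponentiate $b_\cS$, and place some extra mass on the last generation:
	$$
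	W_{\cS,r,H}:=\begin{cases}r^{-b_\cS}&\text{on }\{b_\cS<J\},\\ Hr^{-J}&\text{on }\{b_\cS=J\}.\end{cases}
	$$

\begin{lemma}
\label{L:A1}
The weight $W:=W_{\cS,r,H}$ satisfies, for every cube $R$,
	$$
	\inf_RW\geq r^{-d_\cS(R)}\quad\text{and}\quad\La W\Ra_R\leq2\cdot3^nr^{-2}H\,r^{-d_\cS(R)}.
	$$
In particular, $[W]_{A_1}\leq2\cdot3^nr^{-2}H$.
\end{lemma}

\begin{proof}
Let $d:=d_\cS(R)$. The first inequality holds because $b_\cS\geq d$ on $R$. By \eqref{E:decay},
	\[
	\La W\Ra_R\leq\sum_{j=d}^{J-1}r^{-j}\,3^nr^{j-d-2}+Hr^{-J}\,3^nr^{J-d-2}\leq3^nr^{-d-2}(J+H).\qedhere
	\]
\end{proof}

\starbreak

Next we combine two such weights, one of which oscillates only where the other is constant.

\begin{prop}
\label{P:weight}
Let $\cS$ be a separated family with ratio $\rho$ and $N\geq1$ generations, and let $\cF$ be a separated family with $D\geq1$ generations. Suppose that $b_\cS$ is constant on every cube of $\cF$. Let $1\leq p<\infty$ and $A\geq\max(N,D^{p-1})$, and define
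	\begin{equation}
	\label{E:weight}
	u:=W_{\cS,\rho,A},\qquad v:=\max\Big(1,\frac1DW_{\cF,3^{-n},D}\Big),\qquad w:=uv^{1-p}.
	\end{equation}
Then
	$$
	[w]_{A_p}\leq CA,\qquad[w]_{A_\infty}\leq C(N+\log A),\qquad\text{and, if }p>1,\quad[w']_{A_\infty}\leq C(D+\log A),
	$$
where $C$ depends only on $n$, $p$, and a lower bound for $\rho$.
\end{prop}

\begin{proof}
We have $1\leq u\leq A\rho^{-N}$ and $1\leq v\leq3^{nD}$. By Lemma \ref{L:A1}, $[u]_{A_1}\leq CA$. The same lemma gives, for every cube $R$,
	\begin{equation}
	\label{E:v}
	\inf_Rv\geq\frac{3^{nd_\cF(R)}}{D}\quad\text{and}\quad\La v\Ra_R\leq1+2\cdot3^{3n}\,3^{nd_\cF(R)},
	\end{equation}
so $[v]_{A_1}\leq CD$. If $p=1$, then $w=u$, and Lemma \ref{L:log} with $H=A\rho^{-N}$ finishes the proof. So let $p>1$, and note that $w'=u^{1-p'}v$. Fix a cube $R$.

\vspace{0.1in}
\noindent\textit{\underline{Case 1}:} $d_\cF(R)\geq1$. Then $R$ lies in a cube of $\cF$, so $u$ is constant on $R$ and
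	$$
	\La w\Ra_R\La w'\Ra_R^{p-1}=\La v^{1-p}\Ra_R\La v\Ra_R^{p-1}\leq[v]_{A_1}^{p-1}\leq CD^{p-1}\leq CA.
	$$

\noindent\textit{\underline{Case 2}:} $d_\cF(R)=0$. Then $\La v\Ra_R\leq C$ by \eqref{E:v}. Since $w\leq u$,
	$$
	\La w\Ra_R\La w'\Ra_R^{p-1}\leq\frac{\La u\Ra_R}{\inf_Ru}\La v\Ra_R^{p-1}\leq C[u]_{A_1}\leq CA.
	$$

This proves the $A_p$ bound. Next, Jensen's inequality gives $\La w\Ra_R\geq\La v^{1-p}\Ra_R\geq\La v\Ra_R^{1-p}$, so on $R$ we have
	$$
	w\leq A\rho^{-N}\big(\inf_Rv\big)^{1-p}\leq A\rho^{-N}[v]_{A_1}^{p-1}\La w\Ra_R\leq CA^2\rho^{-N}\La w\Ra_R.
	$$
Exchanging the roles of $u$ and $v$, we also have on $R$
	$$
	w'\leq3^{nD}[u]_{A_1}^{p'-1}\La w'\Ra_R\leq C3^{nD}A^{p'-1}\La w'\Ra_R.
	$$
Both $A_\infty$ bounds now follow from Lemma \ref{L:log}.
\end{proof}


\section{Commutators and Weak-Type Bounds}
\label{S:Comm}

All of our sharpness statements come from the following theorem.

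\begin{theorem}
\label{T:Lower}
Let $T$ be a non-degenerate Calder\'on-Zygmund operator on $\bR^n$. There is a real-valued, locally bounded $b\in BMO$, depending only on $T$, such that the following hold for all $A\geq1$ and all integers $m\geq0$ and $1\leq N\leq A$.
	\begin{enumerate}[i.]
	\item Let $1<p<\infty$, and let $D$ be an integer with $1\leq D\leq A^{1/(p-1)}$. There is a weight $w$ with
		$$
		[w]_{A_p}\lesssim A,\qquad[w]_{A_\infty}\lesssim N+\log A,\qquad[w']_{A_\infty}\lesssim D+\log A,
		$$
	such that
		$$
		\|T_b^m:L^p(w)\rightarrow L^{p,\infty}(w)\|\gtrsim A^{1/p}N^{1/p'}(N+D)^m.
		$$
	\item There are a weight $w$ with $[w]_{A_1}\lesssim A$ and $[w]_{A_\infty}\lesssim N+\log A$, a bounded set $F$ of positive measure, and a number $t\gtrsim1$, such that
		$$
		w\big(\{|T_b^m\unit_F|>t\}\big)\gtrsim AN^m\log(e+N)\,\frac{w(F)}{t}.
		$$
	\end{enumerate}
\end{theorem}

The upper bound matching \textit{ii} is \eqref{E:A1upper}. The one matching \textit{i} is the following, which we derive from known results in Appendix \ref{A:upper}.

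\begin{prop}
\label{P:Upper}
For every Calder\'on-Zygmund operator $T$, $b\in BMO$, $m\geq1$, $1<p<\infty$ and $w\in A_p$:
	$$
	\|T_b^m:L^p(w)\rightarrow L^{p,\infty}(w)\|\lesssim\|b\|_{BMO}^m[w]_{A_p}^{1/p}[w]_{A_\infty}^{1/p'}\big([w]_{A_\infty}+[w']_{A_\infty}\big)^m.
	$$
\end{prop}

Taking these for granted for now, we can answer the two questions in the introduction.

\begin{theorem}
\label{T:Ap}
Let $T$ be a Calder\'on-Zygmund operator, $m\geq1$ and $1<p<\infty$. For all $b\in BMO$ and $w\in A_p$:
	\begin{equation}
	\label{E:Ap}
	\|T_b^m:L^p(w)\rightarrow L^{p,\infty}(w)\|\lesssim\|b\|_{BMO}^m[w]_{A_p}^{1+m\max\left(1,\frac{1}{p-1}\right)}.
	\end{equation}
If $T$ is non-degenerate and $b$ is the symbol in Theorem \ref{T:Lower}, then for every $A\geq1$ there is a weight with $[w]_{A_p}\simeq A$ for which the two sides of \eqref{E:Ap} are comparable. In particular, the sharp exponent for $[b,T]$ is $\max(2,p')$.
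\end{theorem}

\begin{proof}
Proposition \ref{P:Upper} and \eqref{E:Ainfty} give \eqref{E:Ap}. Now take $N=\lfloor A\rfloor$ and $D=\lfloor A^{1/(p-1)}\rfloor$ in Theorem \ref{T:Lower}.\textit{i}. We obtain a weight with $[w]_{A_p}\lesssim A$ for which the norm is $\gtrsim A^{1+m\max(1,1/(p-1))}$. By \eqref{E:Ap}, this weight must also satisfy $[w]_{A_p}\gtrsim A$.
\end{proof}

\begin{theorem}
\label{T:A1}
Let $T$ be a non-degenerate Calder\'on-Zygmund operator, $b$ the symbol in Theorem \ref{T:Lower}, and $m\geq0$. For every $A\geq1$ there is a weight with $[w]_{A_1}\simeq A$ and
	$$
	\cC_m(b,w)\simeq[w]_{A_1}^{m+1}\log(e+[w]_{A_1}).
	$$
In particular, \eqref{E:LORR} is sharp.
\end{theorem}

\begin{proof}
Take $N=\lfloor A\rfloor$ in Theorem \ref{T:Lower}.\textit{ii}. Since $t\gtrsim1$, we have $\Phi_m(\|b\|_{BMO}^m/t)\lesssim1/t$. Testing on $f=\unit_F$ then gives $\cC_m(b,w)\gtrsim A^{m+1}\log(e+A)$. The rest follows from $[w]_{A_1}\lesssim A$, \eqref{E:A1upper} and \eqref{E:Ainfty}.
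\end{proof}

There is also a consequence in the two-weight setting. Given $\mu,\lambda\in A_p$, let $\nu:=\mu^{1/p}\lambda^{-1/p}$ and $\|b\|_{BMO(\nu)}:=\sup_Q\frac{1}{\nu(Q)}\int_Q|b-\La b\Ra_Q|\,dx$. The following is proved in Appendix \ref{A:Bloom}.

\begin{corollary}
\label{C:Bloom}
For every Calder\'on-Zygmund operator $T$, $1<p<\infty$, $\mu,\lambda\in A_p$ and $b\in BMO(\nu)$:
	$$
	\|[b,T]:L^p(\mu)\rightarrow L^{p,\infty}(\lambda)\|\lesssim\|b\|_{BMO(\nu)}[\mu]_{A_p}^{\max\left(1,\frac{1}{p-1}\right)}[\lambda]_{A_p}.
	$$
If $T$ is non-degenerate, the two exponents cannot be replaced by a pair with a smaller sum.
\end{corollary}

\begin{remark}
Since $N$ and $D$ are free parameters, Theorem \ref{T:Lower} also shows that Proposition \ref{P:Upper} and \eqref{E:A1upper} are optimal when each characteristic is given its own upper bound, as long as the bounds on the $A_\infty$ characteristics are at least logarithmic in the bound on $[w]_{A_p}$. We make no claim about smaller $A_\infty$ characteristics.
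\end{remark}

\begin{remark}
For $m=1$, the exponent $\max(2,p')$ is needed for most symbols, in the sense of Baire. Indeed, give $L^{p,\infty}(w)$ an equivalent norm and fix $\alpha<\max(2,p')$. The maps
	$$
	b\mapsto[w]_{A_p}^{-\alpha}\,\|[b,T]:L^p(w)\rightarrow L^{p,\infty}(w)\|,\qquad w\in A_p,
	$$
are continuous seminorms on BMO, and by Theorem \ref{T:Ap} their supremum is infinite at one point. By the Banach-Steinhaus theorem it is infinite on a residual set. Now intersect these sets along a sequence $\alpha\uparrow\max(2,p')$.
\end{remark}

\starbreak

We turn to the proof of Theorem \ref{T:Lower}. Multiplying $T$ by a unimodular constant does not affect the statement, so we assume \eqref{E:cone} holds.

\subsection{Lattice Points in the Cone} For $L>0$ let
	$$
	Z_L:=\{z\in\bZ^n:\ |z|\leq L\text{ and }z+[-1,1]^n\subset\Gamma\}.
	$$
Note that $0\notin Z_L$.

\begin{lemma}
\label{L:lattice}
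There are an integer $L_0\geq2$ and constants $c_1,c_2>0$, depending only on $n$ and $\Gamma$, such that
	$$
	\#Z_L\geq c_1L^n\quad\text{and}\quad\sum_{z\in Z_L}|z|^{-n}\geq c_2\log L,\:\:\forall L\geq L_0.
	$$
\end{lemma}

\begin{proof}
Choose $\xi\in\Gamma$ with $|\xi|=1$, and $\theta\in(0,1)$ with $\{y:|y-\xi|\leq\theta\}\subset\Gamma$. Let $L_0:=\lceil4/\theta\rceil$ and $L\geq L_0$. If $z\in\bZ^n$ and $|z-\frac L2\xi|\leq\frac{\theta L}{4}$, then $|z|\leq L$ and
	$$
	z+[-1,1]^n\subset\big\{y:|y-\tfrac L2\xi|\leq\tfrac{\theta L}{2}\big\}\subset\Gamma.
	$$
There are at least $(\theta L/4)^n$ such $z$, which gives the first bound. Consequently,
	$$
	\sum_{z\in Z_L}|z|^{-n}=n\int_0^\infty\#Z_{\min(s,L)}\,\frac{ds}{s^{n+1}}\geq nc_12^{-n}\int_{L_0}^{2L}\frac{ds}{s}=nc_12^{-n}\log\frac{2L}{L_0}.
	$$
Finally, $\log\frac{2L}{L_0}\geq\frac{\log2}{\log L_0}\log L$ for $L\geq L_0\geq2$.
\end{proof}

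Let $\gamma_L$ be the mean of $|z|^{-n}$ over $Z_L$. Since $\#Z_L\leq(2L+1)^n$,
	\begin{equation}
	\label{E:gamma}
	\gamma_L:=\frac{1}{\#Z_L}\sum_{z\in Z_L}|z|^{-n}\geq c_2\frac{\log L}{(2L+1)^n},\:\:\forall L\geq L_0.
	\end{equation}
Let $C_1$ be a dimensional constant such that
	\begin{equation}
	\label{E:C1}
	\sum_{z\in\bZ^n,\ 0<|z|\leq2L}|z|^{-n}\leq C_1\log L,\:\:\forall L\geq2.
	\end{equation}
We fix, once and for all, $\epsilon\in(0,\frac13]$ so small that
	\begin{equation}
	\label{E:eps}
	2^{n+1}C_KC_1\epsilon^n\leq2^{-n-2}c_0c_2.
	\end{equation}
This number depends only on $T$.

\subsection{The Extremal Symbol}
\label{Ss:symbol}
Fix integers $L\geq L_0$ and $N,D\geq1$, and a cube $Q_0$ of side length $1$. Any cube $Q$ splits into $(2L+1)^n$ congruent cubes, which we call its \textit{cells}. We label them $Q(z)$, for $z\in\bZ^n$ and $|z|\leq L$, so that $Q(0)$ is the central cell and
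	$$
	Q(z)=Q(0)+\frac{\ell(Q)}{2L+1}z.
	$$
We write $F_Q:=Q(0)$. The \textit{children} of $Q$ are the shrunken cells $\epsilon Q(z)$, $z\in Z_L$.

\vspace{0.1in}
\noindent\textit{The tree.} Let $\cS_0:=\{Q_0\}$, let $\cS_{k+1}$ consist of the children of the cubes in $\cS_k$, and put
	$$
	\cS:=\cS_1\cup\ldots\cup\cS_N.
	$$
The triple of a child lies in its cell, so $\cS$ is a separated family with $N$ generations. The children of any cube occupy exactly the fraction
	$$
	\rho:=\frac{\epsilon^n\,\#Z_L}{(2L+1)^n},\qquad c_13^{-n}\epsilon^n\leq\rho\leq3^{-n},
	$$
of its measure. So $\cS$ has ratio $\rho$, and $\rho$ is bounded below independently of $L$. With $\Omega_k$ the union of the cubes in $\cS_k$, we have $|\Omega_k|=\rho^k$ for $0\leq k\leq N$.

\vspace{0.1in}
\noindent\textit{The chains.} If $Q\in\cS_k$ and $0\leq k<N$, then $F_Q\subset\Omega_k\setminus\Omega_{k+1}$, because $0\notin Z_L$. So these central cells are pairwise disjoint, they miss $\Omega_N$, and $b_\cS=k$ on $F_Q$. Put
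	$$
	\cF:=\cF_1\cup\ldots\cup\cF_D,\text{ where }\cF_i:=\{3^{-i}F_Q:\ Q\in\cS_0\cup\ldots\cup\cS_{N-1}\}.
	$$
Then $\cF$ is a separated family with $D$ generations, and $b_\cS$ is constant on each of its cubes.

\vspace{0.1in}
\noindent\textit{The symbol.} There are countably many triples $(L,N,D)$. We carry out the construction for each of them, using a different integer translate of $[0,1)^n$ as $Q_0$ each time, and define
	$$
	b:=\sum_{(L,N,D)}\big(b_\cS-b_\cF\big).
	$$
For every cube $Q$ in $\cS$ or $\cF$, the cube $3Q$ lies in the corresponding $Q_0$. So the union of all the trees, taken generation by generation, is a separated family, and the same is true of the union of all the families $\cF$. Thus $b$ is a difference of two sparse BMO functions, and Lemma \ref{L:BMO} gives
	$$
	\|b\|_{BMO}\leq2(2+3^{n+1}).
	$$
It is locally bounded and depends only on $T$. On the cube $Q_0$ assigned to $(L,N,D)$ we have $b=b_\cS-b_\cF$, and therefore
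	\begin{equation}
	\label{E:values}
	b=N\text{ on }\Omega_N,\qquad b=k-D\text{ on }3^{-D}F_Q,\:\:\forall Q\in\cS_k,\ 0\leq k<N.
	\end{equation}

\subsection{Proof of Theorem \ref{T:Lower}}

\begin{proof}
Fix a triple $(L,N,D)$, with the cubes and families constructed for it in Section \ref{Ss:symbol}. Our test function lives at the ends of the chains:
	$$
	f:=3^{nD}\sum_{k=0}^{N-1}\sum_{Q\in\cS_k}\unit_{3^{-D}F_Q},\quad\text{so that}\quad\int_{F_Q}f\,dx=|F_Q|
	$$
for each $Q$ in the sum. We estimate $T_b^mf$ on $\Omega_N$, which is at a positive distance from the support of $f$.

\vspace{0.2in}
\noindent\textit{I. A pointwise lower bound.} Every $x\in\Omega_N$ determines cubes $Q_k\in\cS_k$ and labels $z_k=z_k(x)\in Z_L$ by
	$$
	x\in Q_N\subset\ldots\subset Q_1\subset Q_0,\qquad Q_{k+1}=\epsilon Q_k(z_k),\quad0\leq k<N.
	$$
Let $a_k:=(N-k+D)^m$. We claim that, for a.e.\ $x\in\Omega_N$,
	\begin{equation}
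	\label{E:pointwise}
	\Real T_b^mf(x)\geq2^{-n}c_0\sum_{k=0}^{N-1}a_k\Big(|z_k|^{-n}-\frac{\gamma_L}{4}\Big).
	\end{equation}
The function $f$ vanishes on $Q_N$ and outside $Q_0$, so the integral \eqref{E:kernel} splits over the sets $Q_k\setminus Q_{k+1}$, $0\leq k<N$. Fix $k$, and let $h$ be the side length of the cells of $Q_k$. Within $Q_k\setminus Q_{k+1}$, the function $f$ is carried by the central cell $F_{Q_k}$ and by the children of $Q_k$ other than $Q_{k+1}$.

\begin{itemize}
\item \textit{The central cell.} If $y\in F_{Q_k}$, then $x-y\in h(z_k+[-1,1]^n)\subset\Gamma$, and $|x-y|\leq2h|z_k|$. If also $f(y)\neq0$, then $(b(x)-b(y))^m=a_k$, by \eqref{E:values}. So \eqref{E:cone} gives
	$$
	\Real\int_{F_{Q_k}}K(x,y)\big(b(x)-b(y)\big)^mf(y)\,dy\geq\frac{c_0a_k}{(2h|z_k|)^n}\,h^n=2^{-n}c_0a_k|z_k|^{-n}.
	$$

\item \textit{The other children.} Let $P=\epsilon Q_k(z)$, with $z\in Z_L$ and $z\neq z_k$. Then $|P|=\epsilon^nh^n$, and
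	$$
	\int_Pf\,dy=\sum_{j=k+1}^{N-1}\ \sum_{Q\in\cS_j,\,Q\subset P}|F_Q|=\frac{|P|}{(2L+1)^n}\sum_{j=k+1}^{N-1}\rho^{j-k-1}\leq\frac{2\epsilon^nh^n}{(2L+1)^n}.
	$$
For $y\in P$ we have $|x-y|\geq h(|z-z_k|-\epsilon)\geq\frac h2|z-z_k|$. If also $f(y)\neq0$, then \eqref{E:values} shows that $0\leq b(x)-b(y)\leq N-k+D$. By \eqref{E:size} and \eqref{E:C1}, the total contribution of all these children is, in absolute value, at most
	$$
	\frac{2^{n+1}C_K\epsilon^n}{(2L+1)^n}\,a_k\sum_{z\in Z_L,\,z\neq z_k}|z-z_k|^{-n}
	\leq2^{n+1}C_KC_1\epsilon^n\,a_k\frac{\log L}{(2L+1)^n}
	\leq2^{-n}c_0a_k\frac{\gamma_L}{4},
	$$
where the last step uses \eqref{E:eps} and \eqref{E:gamma}.
\end{itemize}
Summing over $k$ proves \eqref{E:pointwise}.

\vspace{0.2in}
\noindent\textit{II. The distribution of the main term.} Let $\bP$ be normalized Lebesgue measure on $\Omega_N$, with expectation $\bE$. The cubes of $\cS_N$ all have the same size, and they correspond bijectively to the sequences $(z_0,\ldots,z_{N-1})\in Z_L^N$. So the labels $z_k$ are independent and uniformly distributed on $Z_L$. Let
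	$$
	X:=\sum_{k=0}^{N-1}a_k|z_k|^{-n}.
	$$
At least $N/2$ of the indices satisfy $k\leq N/2$, and for these $a_k\geq2^{-m}a_0$. Thus
	\begin{equation}
	\label{E:mean}
	\bE X=\gamma_L\sum_{k=0}^{N-1}a_k\geq2^{-m-1}N\gamma_L\,a_0.
	\end{equation}
The terms of $X$ are independent and lie in $[0,a_0]$, so $\bE X^2\leq(\bE X)^2+a_0\bE X$. By the Paley-Zygmund inequality and \eqref{E:mean},
	$$
	\bP\Big(X>\frac12\bE X\Big)\geq\frac14\frac{(\bE X)^2}{\bE X^2}\geq\frac14\Big(1+\frac{2^{m+1}}{N\gamma_L}\Big)^{-1}.
	$$
The right side of \eqref{E:pointwise} is $2^{-n}c_0(X-\frac14\bE X)$, which exceeds $2^{-n-2}c_0\bE X$ on this event. Using \eqref{E:mean} once more, we conclude that
	\begin{equation}
	\label{E:level}
	\bP\big(|T_b^mf|>\tau\big)\gtrsim\min(1,N\gamma_L),\text{ where }\tau:=2^{-n-m-3}c_0\,N\gamma_L\,(N+D)^m.
	\end{equation}

\vspace{0.2in}
\noindent\textit{III. The weight, and the choice of parameters.} Let $1\leq p<\infty$ and $A\geq\max(N,D^{p-1})$, and let $w=uv^{1-p}$ be the weight \eqref{E:weight} built from $\cS$ and $\cF$. Since $\rho\gtrsim1$, Proposition \ref{P:weight} gives all the bounds on the characteristics of $w$ stated in the theorem.

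On $\Omega_N$ we have $u=A\rho^{-N}$ and $v=1$. So $w$ is constant there, with $w(\Omega_N)=A$, and \eqref{E:level} yields
	\begin{equation}
	\label{E:wlevel}
	w\big(\{|T_b^mf|>\tau\}\big)\gtrsim A\min(1,N\gamma_L).
	\end{equation}
On $3^{-D}F_Q$, with $Q\in\cS_k$, we have $u=\rho^{-k}$ and $v=f=3^{nD}$, so that $f^pw=\rho^{-k}f$. Hence
	\begin{equation}
	\label{E:fnorm}
	\int f^p\,dw=\sum_{k=0}^{N-1}\rho^{-k}\sum_{Q\in\cS_k}|F_Q|=\sum_{k=0}^{N-1}\frac{\rho^{-k}|\Omega_k|}{(2L+1)^n}=\frac{N}{(2L+1)^n}.
	\end{equation}

\vspace{0.1in}
\noindent\textit{\underline{Case 1}:} $1<p<\infty$. Take $L=L_0$. Then $\gamma_L\simeq1$ and $\tau\simeq N(N+D)^m$. By \eqref{E:wlevel} and \eqref{E:fnorm},
	$$
	\frac{\|T_b^mf\|_{L^{p,\infty}(w)}}{\|f\|_{L^p(w)}}\gtrsim\frac{N(N+D)^mA^{1/p}}{N^{1/p}}=A^{1/p}N^{1/p'}(N+D)^m,
	$$
which proves \textit{i}.

\vspace{0.1in}
\noindent\textit{\underline{Case 2}:} $p=1$. Take $D=1$ and $L=\max(L_0,\lfloor N^{1/n}\rfloor)$. Then $(2L+1)^n\simeq N$ and $\log L\simeq\log(e+N)$, so \eqref{E:gamma} gives
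	$$
	N\gamma_L\gtrsim\log(e+N).
	$$
Here $f=3^n\unit_F$, where $F$ is the union of the cubes in $\cF_1$. Let $t:=3^{-n}\tau$. By \eqref{E:level}, \eqref{E:fnorm} and \eqref{E:wlevel}, respectively,
	$$
	t\gtrsim N^m\log(e+N),\qquad w(F)\simeq1,\qquad w\big(\{|T_b^m\unit_F|>t\}\big)\gtrsim A.
	$$
These three estimates prove \textit{ii}.
\end{proof}

\begin{remark}
In Case 2 the test function is an indicator, and $\unit_F/t\lesssim1$. So the lower bound in Theorem \ref{T:A1} persists if the inequality is restricted to indicators, and if $\Phi_m$ is replaced by any fixed finite Young function.
\end{remark}


\appendix
\section{Proof of Proposition \ref{P:Upper}}
\label{A:upper}

For a weight $\sigma$ and a dyadic grid $\cD$, let
	$$
	\bE_Q^\sigma g:=\frac{1}{\sigma(Q)}\int_Qg\,d\sigma,\qquad M_\sigma^\cD g:=\sup_{Q\in\cD}\big(\bE_Q^\sigma|g|\big)\unit_Q.
	$$
With respect to $\sigma$, the operator $M_\sigma^\cD$ is weak $(1,1)$ with constant $1$, and strong $(q,q)$ with constant $q'$ for $q>1$. In both appendices ``sparse'' means $\eta$-sparse for some $\eta$ depending only on $n$. We use three published results.

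\begin{itemize}
\item \textit{Sparse domination} (\cite{LORR} for $m=1$, \cite{IFRR} in general). For bounded, compactly supported $f$, there are $3^n$ dyadic grids $\cD_j$ and sparse collections $\cS^j\subset\cD_j$ such that, almost everywhere,
	\begin{equation}
	\label{E:dom}
	|T_b^mf|\lesssim\sum_{j=1}^{3^n}\sum_{k=0}^m\sum_{Q\in\cS^j}|b-\La b\Ra_Q|^{m-k}\big\La|b-\La b\Ra_Q|^k|f|\big\Ra_Q\unit_Q.
	\end{equation}
\item \textit{The weak-type bound for sparse operators} (\cite{HL, HLi}). For every sparse $\cS\subset\cD$, $1<p<\infty$ and $w\in A_p$,
	\begin{equation}
	\label{E:weakA}
	\|\cA_\cS:L^p(w)\rightarrow L^{p,\infty}(w)\|\lesssim[w]_{A_p}^{1/p}[w]_{A_\infty}^{1/p'}.
	\end{equation}
\item \textit{The sharp reverse H\"older inequality} (\cite{HP}). If $[\sigma]_{A_\infty}<\infty$ and $\kappa:=1+1/(C(n)[\sigma]_{A_\infty})$, then $\La\sigma^\kappa\Ra_Q^{1/\kappa}\leq2\La\sigma\Ra_Q$ for every cube $Q$.
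\end{itemize}
Combined with H\"older's inequality and the John-Nirenberg theorem, the last of these gives
	\begin{equation}
	\label{E:JN}
	\big(\bE_Q^\sigma|b-\La b\Ra_Q|^q\big)^{1/q}\leq2\big\La|b-\La b\Ra_Q|^{q\kappa'}\big\Ra_Q^{1/(q\kappa')}\leq C(n)\,q\,[\sigma]_{A_\infty}\|b\|_{BMO},\:\:\forall q\geq1.
	\end{equation}
We also use the elementary estimate
	\begin{equation}
	\label{E:Kolm}
	\int_E|g|\,dw\leq p'\|g\|_{L^{p,\infty}(w)}w(E)^{1/p'}.
	\end{equation}

\begin{proof}[Proof of Proposition \ref{P:Upper}]
Assume $\|b\|_{BMO}=1$. Let $t>0$, and let $E$ be a bounded measurable subset of $\{|T_b^mf|>t\}$. By \eqref{E:dom}, $t\,w(E)$ is controlled by a bounded number of sums of the form
	$$
	I:=\sum_{Q\in\cS}\big\La|b-\La b\Ra_Q|^k|f|\big\Ra_Q\int_{Q\cap E}|b-\La b\Ra_Q|^{m-k}\,dw,
	$$
where $\cS\subset\cD$ is sparse and $0\leq k\leq m$. Write $|f|=\varphi w'$, so that $\|\varphi\|_{L^p(w')}=\|f\|_{L^p(w)}$. Let $r:=\frac{1+p}{2}<p$ and $s:=\frac{1+p'}{2}<p'$, and define
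	$$
	\psi:=\big(M_{w'}^\cD(\varphi^r)\big)^{1/r},\qquad g:=\big(M_w^\cD\unit_E\big)^{1/s}.
	$$
Then $0\leq g\leq1$, and
	\begin{equation}
	\label{E:psig}
	\|\psi w'\|_{L^p(w)}=\|\psi\|_{L^p(w')}\lesssim\|f\|_{L^p(w)},\qquad w(\{g>\beta\})\leq\beta^{-s}w(E),\:\:\forall\beta>0.
	\end{equation}
By H\"older's inequality and \eqref{E:JN}, for every $Q\in\cD$:
	\begin{eqnarray*}
	\big\La|b-\La b\Ra_Q|^k|f|\big\Ra_Q&\lesssim&[w']_{A_\infty}^k\La w'\Ra_Q\big(\bE_Q^{w'}\varphi^r\big)^{1/r}\ \leq\ [w']_{A_\infty}^k\La\psi w'\Ra_Q,\\
	\int_{Q\cap E}|b-\La b\Ra_Q|^{m-k}\,dw&\lesssim&[w]_{A_\infty}^{m-k}w(Q)\big(\bE_Q^w\unit_E\big)^{1/s}\ \leq\ [w]_{A_\infty}^{m-k}\int_Qg\,dw.
	\end{eqnarray*}
So $I\lesssim([w]_{A_\infty}+[w']_{A_\infty})^m\int\cA_\cS(\psi w')\,g\,dw$. By \eqref{E:Kolm}, \eqref{E:psig} and \eqref{E:weakA},
	\begin{eqnarray*}
	\int\cA_\cS(\psi w')\,g\,dw&=&\int_0^1\int_{\{g>\beta\}}\cA_\cS(\psi w')\,dw\,d\beta\\
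	&\leq&p'\|\cA_\cS(\psi w')\|_{L^{p,\infty}(w)}\,w(E)^{1/p'}\int_0^1\beta^{-s/p'}\,d\beta\\
	&\lesssim&[w]_{A_p}^{1/p}[w]_{A_\infty}^{1/p'}\|f\|_{L^p(w)}\,w(E)^{1/p'}.
	\end{eqnarray*}
Divide by $w(E)^{1/p'}$, and let $E$ increase to $\{|T_b^mf|>t\}$.
\end{proof}

\section{Proof of Corollary \ref{C:Bloom}}
\label{A:Bloom}

The upper bound follows the proof of the strong-type Bloom inequality in \cite{LORR}, where \eqref{E:dom} with $m=1$ is established for all locally integrable $b$. It is also shown there that every sparse $\cS\subset\cD$ is contained in a sparse $\widetilde{\cS}\subset\cD$ such that, almost everywhere,
	$$
	|b-\La b\Ra_Q|\unit_Q\leq2^{n+2}\sum_{P\in\widetilde{\cS},\,P\subset Q}\La|b-\La b\Ra_P|\Ra_P\unit_P,\:\:\forall Q\in\widetilde{\cS}.
	$$
Enlarging the collections in \eqref{E:dom}, we may assume that each of them, say $\cS$, has this property. Let $\|b\|_{BMO(\nu)}=1$. Then for $g\geq0$ and $Q\in\cS$:
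	$$
	\int_Q|b-\La b\Ra_Q|\,g\,dx\lesssim\sum_{P\in\cS,\,P\subset Q}\nu(P)\La g\Ra_P\leq\int_Q\nu\,\cA_\cS g\,dx.
	$$
Let $E$ be a bounded measurable subset of $\{|[b,T]f|>t\}$, and integrate \eqref{E:dom} against $\lambda\unit_E$. Apply the last estimate with $g=|f|$ to the terms with $k=1$, and with $g=\lambda\unit_E$ to those with $k=0$. Since $\cA_\cS$ is symmetric, both are controlled by the same integral, and \eqref{E:Kolm} gives
	$$
	t\,\lambda(E)\lesssim\sup_\cS\int_E\cA_\cS\big(\nu\,\cA_\cS|f|\big)\,d\lambda
	\lesssim\lambda(E)^{1/p'}\sup_\cS\|\cA_\cS:L^p(\lambda)\rightarrow L^{p,\infty}(\lambda)\|\,\big\|\cA_\cS|f|\big\|_{L^p(\mu)},
	$$
where we used $\nu^p\lambda=\mu$. The operator norm is $\lesssim[\lambda]_{A_p}$, by \eqref{E:weakA} and \eqref{E:Ainfty}. The last factor is $\lesssim[\mu]_{A_p}^{\max(1,1/(p-1))}\|f\|_{L^p(\mu)}$, by the strong-type bound for sparse operators \cite{CMP}. This proves the inequality.

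Finally, if $\mu=\lambda=w$, then $\nu=1$ and $BMO(\nu)=BMO$. So Theorem \ref{T:Ap} shows that the sum of the two exponents must be at least $\max(2,p')=1+\max(1,\frac{1}{p-1})$. \qed

\begin{thebibliography}{99}

\bibitem{CPP} D. Chung, M. C. Pereyra and C. P\'erez, \textit{Sharp bounds for general commutators on weighted Lebesgue spaces}, Trans. Amer. Math. Soc. \textbf{364} (2012).

\bibitem{CRW} R. R. Coifman, R. Rochberg and G. Weiss, \textit{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. (2) \textbf{103} (1976).

\bibitem{CS} A. Criado and F. Soria, \textit{Muckenhoupt-Wheeden conjectures in higher dimensions}, Studia Math. \textbf{233} (2016).

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, \textit{Sharp weighted estimates for classical operators}, Adv. Math. \textbf{229} (2012).

\bibitem{FH} V. Fragkiadaki and I. Holmes Fay, \textit{Paraproducts, Bloom BMO and sparse BMO functions}, arXiv:2201.06530 (2022).

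\bibitem{GJ} J. B. Garnett and P. W. Jones, \textit{The distance in BMO to $L^\infty$}, Ann. of Math. (2) \textbf{108} (1978).

\bibitem{HL} T. Hyt\"onen and M. T. Lacey, \textit{The $A_p$--$A_\infty$ inequality for general Calder\'on-Zygmund operators}, Indiana Univ. Math. J. \textbf{61} (2012).

\bibitem{HLi} T. Hyt\"onen and K. Li, \textit{Weak and strong $A_p$--$A_\infty$ estimates for square functions and related operators}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem{HP} T. Hyt\"onen and C. P\'erez, \textit{Sharp weighted bounds involving $A_\infty$}, Anal. PDE \textbf{6} (2013).

\bibitem{IFRR} G. H. Iba\~nez-Firnkorn and I. P. Rivera-R\'ios, \textit{Sparse and weighted estimates for generalized H\"ormander operators and commutators}, Monatsh. Math. \textbf{191} (2020).

\bibitem{LNO} A. K. Lerner, F. Nazarov and S. Ombrosi, \textit{On the sharp upper bound related to the weak Muckenhoupt-Wheeden conjecture}, Anal. PDE \textbf{13} (2020).

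\bibitem{LOP} A. K. Lerner, S. Ombrosi and C. P\'erez, \textit{$A_1$ bounds for Calder\'on-Zygmund operators related to a problem of Muckenhoupt and Wheeden}, Math. Res. Lett. \textbf{16} (2009).

\bibitem{LORR} A. K. Lerner, S. Ombrosi and I. P. Rivera-R\'ios, \textit{On pointwise and weighted estimates for commutators of Calder\'on-Zygmund operators}, Adv. Math. \textbf{319} (2017).

\bibitem{MRS} A. Mair, \'O. A. Ram\'irez and C. B. Stockdale, \textit{Sharp weighted weak-type bounds for commutators of singular integrals}, arXiv:2609.31493 (2026).

\bibitem{NRVV} F. Nazarov, A. Reznikov, V. Vasyunin and A. Volberg, \textit{On weak weighted estimates of the martingale transform and a dyadic shift}, Anal. PDE \textbf{11} (2018).

\bibitem{Ortiz} C. Ortiz-Caraballo, \textit{Quadratic $A_1$ bounds for commutators of singular integrals with BMO functions}, Indiana Univ. Math. J. \textbf{60} (2011).

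\bibitem{Osekowski} A. Os\k{e}kowski, \textit{Explicit counterexamples to the weak Muckenhoupt-Wheeden conjecture}, Math. Z. \textbf{298} (2021).

\bibitem{Perez} C. P\'erez, \textit{Endpoint estimates for commutators of singular integral operators}, J. Funct. Anal. \textbf{128} (1995).

\bibitem{PRR} C. P\'erez and I. P. Rivera-R\'ios, \textit{Borderline weighted estimates for commutators of singular integrals}, Israel J. Math. \textbf{217} (2017).

\bibitem{RT} M. C. Reguera and C. Thiele, \textit{The Hilbert transform does not map $L^1(Mw)$ to $L^{1,\infty}(w)$}, Math. Res. Lett. \textbf{19} (2012).

\end{thebibliography}

\end{document}
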